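\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\F}{\mathbb F}
\newcommand{\N}{\mathbb N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\sM}{\mathsf M}
\newcommand{\sG}{\mathsf G}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fb}{\mathfrak b}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\add}{add}
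\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title[Homological finiteness of Schur superalgebras]{The Gorenstein property and finite generation of cohomology for Schur superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schur superalgebras are in general not quasi-hereditary and have infinite global dimension. We prove that they are nevertheless Iwanaga--Gorenstein. This holds for the queer $q$-Schur superalgebras and for the $q$-Schur superalgebras of type $\tt M$, in all ranks and degrees, for every $q\neq0$ and in every characteristic other than $2$. The main step is the construction of finite projective resolutions for all divided power supermodules. For $q=1$ we deduce that the Hochschild cohomology ring of every Schur superalgebra is finitely generated and that all $\Ext$ modules are finite over it. We also compute the self-injective dimension when $q=1$ and the rank is at least the degree.
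\end{abstract}

\maketitle

\section{Introduction}

The polynomial representations of $GL_n$ of degree $r$ are the modules over the Schur algebra $S(n,r)$, and Green's monograph \cite{Gr} made this algebra a subject in its own right. Much of its usefulness rests on one finiteness theorem: $S(n,r)$ has finite global dimension in every characteristic \cite{Do1,AB}. Indeed it is quasi-hereditary, as are the $q$-Schur algebras \cite{Do3}. Totaro \cite{To} showed that for $n\ge r$ the global dimension in characteristic $p$ is $2(r-s_p(r))$, where $s_p(r)$ is the sum of the $p$-adic digits of $r$.

There are two families of super analogues. The $q$-Schur superalgebras $\cS_q(m|n,r)$ of type $\tt M$ govern the polynomial representations of quantum $GL(m|n)$; see \cite{Mi,DR}. The queer $q$-Schur superalgebras $\cQ_q(n,r)$, of type $\tt Q$, do the same for the quantum queer supergroup \cite{Ol}; the case $q=1$ was studied in \cite{BK}. Du and Wan \cite{DW} defined $\cQ_q(n,r)$ over commutative rings and established a standard basis and the base change property. Their construction underlies the realisation in \cite{DGLW}. Mori \cite{Mo} found a generalised cellular structure, and Fu and Sun \cite{FuS} recently gave integral presentations.

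The classical finiteness theorem fails for both families. Hemmer, Kujawa and Nakano \cite{HKN} showed that $\cS_1(m|n,r)$ can have infinite global dimension. Marko and Zubkov \cite{MZ} proved that, for $m,n\geq1$, it always does unless it is semisimple. In type $\tt Q$, the algebra $\cQ_1(1,p)$ in characteristic $p$ is already the algebra of dual numbers. This leaves the question of which finiteness properties Schur superalgebras do have.

In this paper we prove the following results, with no restriction on $m$, $n$ or $r$.
\begin{enumerate}
\item The algebras $\cQ_q(n,r)$ and $\cS_q(m|n,r)$ are Iwanaga--Gorenstein: their injective modules, on either side, have finite projective dimension (Theorem \ref{gor}).
\item Tensor space and all divided power supermodules have finite projective dimension. So the bounded derived category of a Schur superalgebra embeds fully faithfully in that of any Schur superalgebra of the same type and degree and of larger rank (Theorem \ref{fpd} and Corollary \ref{rec}).
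\item For $q=1$ both families have finitely generated cohomology, in the strong sense of the condition (Fg) of \cite{EHSST} (Theorem \ref{fg}). Their modules therefore have support varieties and resolutions of polynomial growth.
\end{enumerate}
For $q=1$ and ranks at least $r$, the self-injective dimension is $r-s_p(r)$, half of Totaro's number (Proposition \ref{dim}).

The closest earlier results concern supergroups and Lie superalgebras. Coulembier \cite{Co} proved that category $\mathcal O$ for a classical Lie superalgebra is Gorenstein. Drupieski \cite{Dr} extended the finite generation theorem of Friedlander and Suslin \cite{FS} to finite supergroup schemes. These results do not apply to Schur superalgebras, whose $\Ext$ groups differ from those of the supergroup. For example, $\cS_1(1|1,0)$ is the ground field, while the trivial module of $GL(1|1)$ has higher self-extensions.

When the rank is at least the degree, (1) follows from a Koszul complex, like the one used for strict polynomial functors in \cite{Kr}. The difficulty lies in small rank, where the terms of that complex are not projective. We resolve them by removing one letter at a time. The complexes that do this are modelled on the vertex operators of Bernstein and Jing \cite{Ji}, and they play the part of the Jacobi--Trudi resolutions in \cite{AB,Ze}.

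The paper is organised as follows. In \S2 we collect the facts that we need about coordinate bialgebras, treating the two types together. In \S3 we construct a triangular algebra $\sM$, and in \S4 we prove a vanishing theorem for complexes of projective $\sM$-modules. The Gorenstein property is deduced in \S5 and finite generation in \S6.

{\it Throughout the paper}, $\F$ is a field of characteristic not $2$ and $q\in\F^\times$. The properties we prove are unaffected by field extension, so we take $\F$ algebraically closed and write $q=v^2$. The sign rule is in force, and we do not distinguish a supermodule from its parity shift. A supermodule has the same projective dimension as its underlying module. We write $\add X$ for the class of direct summands of finite direct sums of copies of $X$.

\section{Schur superalgebras and their coordinate bialgebras}

An {\it alphabet} is a finite ordered set $E$. To each letter $i$ we attach a superspace $L_i$ and a scalar $\theta_i$.
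\begin{itemize}
\item In type $\tt M$, each letter is even or odd, and $L_i$ is one dimensional of that parity. We put $\theta_i=q$ for $i$ even and $\theta_i=-1$ for $i$ odd. The algebra $\cH_r$ is the Hecke algebra of $\fS_r$, with $(T_l-q)(T_l+1)=0$.
\item In type $\tt Q$, $L_i$ has an even basis vector $e$ and an odd one $\bar e$, and $\theta_i=q$. The algebra $\cH_r$ is the Hecke--Clifford superalgebra of \cite[\S2]{DW}, generated by the $T_l$ and by odd elements $c_1,\dots,c_r$.
\end{itemize}
In type $\tt M$ we assume $q\ne-1$. For $q=-1$ the algebra defined below is an ordinary $q$-Schur algebra, so it has finite global dimension. Two letters are of the same {\it kind} if they have the same parity, or if we are in type $\tt Q$.

For $I\subseteq E$ put $V_I=\bigoplus_{i\in I}L_i$, and let $V=V_E$. The algebra $\cH_r$ acts on $V^{\otimes r}$; see \cite{Mi}, \cite{Ol} and \cite[\S6]{DW}. The element $c_l$ acts on the $l$th factor by an odd automorphism preserving each $L_i$. The element $T_l$ acts on the factors $l,l+1$ by an even operator $T$. If $\tau$ denotes the signed flip, then
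\begin{equation}\label{T1}
T|_{L_i\otimes L_j}=v\tau+D_{ij}\quad\text{with }D_{ij}\in\End(L_i\otimes L_j)\qquad(i\ne j).
\end{equation}
On $L_i\otimes L_i$ the operator $T$ is the scalar $\theta_i$ in type $\tt M$. In type $\tt Q$, omitting tensor signs, it is given by
\begin{equation}\label{T2}
\begin{aligned}
T(ee)&=q\,ee+(q-1)\bar e\bar e,&\quad T(\bar e\bar e)&=-\bar e\bar e,\\
T(\bar ee)&=q\,e\bar e+(q-1)\bar ee,&\quad T(e\bar e)&=\bar ee.
\end{aligned}
\end{equation}
Thus in type $\tt Q$ the supermodule $L_i^{\otimes k}$ is induced from the character $T_l\mapsto-1$ of the Hecke algebra, with generator $\bar e^{\otimes k}$. Its dual is induced from $T_l\mapsto q$, with generator the coordinate function of $e^{\otimes k}$.

Let $\ep_i$ ($i\in E$) be the standard basis of $\N^E$. For $\mu\in\N^E$ with $|\mu|=r$, let $V^\mu\subseteq V^{\otimes r}$ be spanned by the tensors with $\mu_i$ factors in $L_i$ for each $i$. It is an $\cH_r$-submodule.

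\begin{lem}\label{ind}
Let $J,J'\subseteq E$ be disjoint. The natural map from
$$\cH_{a+b}\otimes_{\cH_a\otimes\cH_b}(V_J^{\otimes a}\otimes V_{J'}^{\otimes b})$$
to the span of the tensors with $a$ factors in $V_J$ and $b$ factors in $V_{J'}$ is bijective. The same holds for the dual right modules.
\end{lem}
\begin{proof}
The target is the direct sum of the spaces $w(V_J^{\otimes a}\otimes V_{J'}^{\otimes b})$, where $w$ runs over the shuffles. The corresponding $T_w$ form a basis of $\cH_{a+b}$ as a right $\cH_a\otimes\cH_b$-module. By \eqref{T1} and induction on the length, $T_w$ acts on $V_J^{\otimes a}\otimes V_{J'}^{\otimes b}$ as $v^{\ell(w)}w$, modulo summands indexed by shorter shuffles. This proves the first assertion. The transpose of $T$ also has the form \eqref{T1}, which gives the second.
\end{proof}

So $V^\mu$ is induced from $\bigotimes_iL_i^{\otimes\mu_i}$, with the factors taken in any order. In particular,
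\begin{equation}\label{perm}
V^{w\mu}\cong V^\mu\quad\text{for every permutation $w$ of $E$ that preserves kinds.}
\end{equation}
We will enlarge $E$ whenever it is convenient.

The {\it Schur superalgebra} $\cS(I,r)$ is the supercommutant of $\cH_r$ in $\End(V_I^{\otimes r})$. In type $\tt M$, with $m$ even and $n$ odd letters in $I$, it is $\cS_q(m|n,r)$. In type $\tt Q$, with $|I|=n$, it is $\cQ_q(n,r)$ by \cite[Corollary 6.3]{DW}. Using the commutant instead of the supercommutant twists products by a sign, which rescaling the odd part by $\sqrt{-1}$ removes.

Let $1_\mu$ and $1_I$ be the projections onto $V^\mu$ and $V_I^{\otimes r}$, so that $\cS(I,r)=1_I\cS(E,r)1_I$. The {\it divided power supermodules} are the left $\cS(I,r)$-supermodules
$$\Gamma_I^\mu=1_I\cS(E,r)1_\mu=\Hom_{\cH_r}(V^\mu,V_I^{\otimes r}).$$
If $\mu$ is supported in $I$, then $\Gamma_I^\mu$ is projective. If $\mu=(1,\dots,1)$, it is a direct sum of copies of $V_I^{\otimes r}$.

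The duals of the $\cS(E,r)$ form a superbialgebra
$$\cA=\bigoplus_{r\ge0}(V^{\otimes r})^*\otimes_{\cH_r}V^{\otimes r},$$
whose product is concatenation. Let $\Delta$ be its coproduct and $\varepsilon$ its counit. The algebra $\cA$ is graded by {\it row} and {\it column} weights, with components
$$\cA(\la,\mu)=(V^\la)^*\otimes_{\cH_r}V^\mu=(1_\la\cS(E,r)1_\mu)^*.$$
Replacing $\la$ or $\mu$ by a subset of $E$, or by a single letter, means summing over all weights supported there. Each $\cA(I,J)$ is both a subalgebra and a quotient algebra of $\cA$. A subscript denotes the total degree, and a superscript $+$ the part of positive degree. Note that $\Gamma_I^\mu=\cA(I,\mu)^*$.

\begin{lem}\label{rel}
\begin{enumerate}
\item If $J\cap J'=\emptyset$, then multiplication gives bijections
$$\cA(I,J)\otimes\cA(I,J')\to\cA(I,J\cup J'),\qquad\cA(J,I)\otimes\cA(J',I)\to\cA(J\cup J',I).$$
\item If $i\ne i'$ and $j\ne j'$, then the supercommutator of an element of $\cA(i,j)_1$ with an element of $\cA(i',j')_1$ lies in $\cA(i',j)_1\cA(i,j')_1$.
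\item Let $\Sym_i(J)$ be the quotient of the tensor algebra of $V_J$ by the ideal generated by $\im(T-\theta_i)$. Then $\cA(i,J)_k\cong\Sym_i(J)_k$ as left $\cS(J,k)$-supermodules, compatibly with products of homogeneous elements up to sign.
\end{enumerate}
\end{lem}
\begin{proof}
Part (1) is obtained by tensoring the isomorphisms of Lemma \ref{ind} over $\cH_r$ with $(V_I^{\otimes r})^*$ or with $V_I^{\otimes r}$.

For (2), take $\phi\in(L_{i'}\otimes L_i)^*$ and $u\in L_j\otimes L_{j'}$. By \eqref{T1}, the relation $\phi T\otimes u=\phi\otimes Tu$ reads
$$v(\phi\tau\otimes u-\phi\otimes\tau u)=\phi\otimes D_{jj'}u-\phi D_{i'i}\otimes u.$$
The left side is a multiple of the supercommutator, and the right side lies in $\cA(i',j)_1\cA(i,j')_1$.

Part (3) holds because $(L_i^{\otimes k})^*$ is the character $T_l\mapsto\theta_i$ in type $\tt M$, and is induced from that character in type $\tt Q$.
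\end{proof}

By (3) and \eqref{T2}, both $\Sym_i(\{j\})$ and $\cA(i,j)$ are isomorphic to
\begin{equation}\label{rk1}
\begin{cases}
\F[x]&\text{in type $\tt M$, for $i,j$ of the same kind},\\
\F[\xi]/(\xi^2)&\text{in type $\tt M$, for $i,j$ of different kinds},\\
\F\langle x,\xi\rangle/(\xi^2,\ \xi x-qx\xi)&\text{in type $\tt Q$}.
\end{cases}
\end{equation}
For $i=j$ we may take $\varepsilon(x)=1$ and $\varepsilon(\xi)=0$.

Let $Y$ be a free left module over one of these algebras. Put $Y'=Y/xY$ and $Y''=Y'/\xi Y'$, where a generator that is absent is read as zero. If the relevant generator is present, we have exact sequences
\begin{gather}
0\longrightarrow Y\xrightarrow{\ x\ }Y\longrightarrow Y'\longrightarrow0,\label{ex}\\
0\longrightarrow Y''\xrightarrow{\ \xi\ }Y'\longrightarrow Y''\longrightarrow0.\label{exi}
\end{gather}

The inclusion $\cS(I,a+b)\subseteq\cS(I,a)\otimes\cS(I,b)$ defines the tensor product of supermodules. Lemma \ref{rel}(1) gives
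\begin{equation}\label{tens}
\Gamma_I^\mu\otimes\Gamma_I^\nu\cong\Gamma_I^{\mu+\nu}\quad\text{if $\mu$ and $\nu$ have disjoint supports.}
\end{equation}

For a letter $i$, let $i'$ be a letter of the other kind in type $\tt M$, and let $i'=i$ in type $\tt Q$. Put $\sG^b=\Gamma_I^{b\ep_{i'}}$. This is the subspace of $V_I^{\otimes b}$ on which every $T_l$ acts as $\theta_i'=-q/\theta_i$.

\begin{prop}\label{kos}
The algebra $\Sym=\Sym_i(I)$ is Koszul. For each $k>0$ there is an exact sequence of $\cS(I,k)$-supermodules
$$0\to\sG^k\to\Sym_1\otimes\,\sG^{k-1}\to\cdots\to\Sym_{k-1}\otimes\,\sG^1\to\Sym_k\to0.$$
\end{prop}
\begin{proof}
Call a graded right $\Sym$-module $Y$ {\it linear} if $\Tor_s^{\Sym}(Y,\F)$ is concentrated in degree $s$ for all $s$. Let $j\in J\subseteq I$. By Lemma \ref{rel}, the module $Y=\Sym_i(J)$ is free on the left over $\Sym_i(\{j\})$, and $Y''=\Sym_i(J\setminus\{j\})$.

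If $Y$ is linear, then so is $Y'$ by \eqref{ex}. If $Y'$ is linear, then so is $Y''$, by \eqref{exi} and induction on $s$. Starting from $J=I$ we conclude that $\Sym_i(\emptyset)=\F$ is linear. So $\Sym$ is Koszul, and its Koszul complex is exact \cite{Pr}.

To identify the terms of that complex, we check that $\im(T-\theta_i)=\ker(T-\theta_i')$ on $V_I^{\otimes2}$. This is clear if $q\ne-1$. In type $\tt Q$ it holds for every $q$: the operators $T-q$ and $T+1$ have product zero, and by \eqref{T1} and \eqref{T2} each has rank at least $\frac12\dim V_I^{\otimes2}$. Finally, the differentials are induced by the identity of $V_I^{\otimes k}$, so they commute with $\cS(I,k)$.
\end{proof}

\section{The mirabolic algebra $\sM$}

Fix a letter $0$, in any position of the order, and write $E=\{0\}\sqcup W$. We have $\Delta\cA(E,0)\subseteq\cA\otimes\cA(E,0)$. Hence, if $\fb$ is the kernel of $\varepsilon$ on $\cA(E,0)$, the right ideal $\fb\cA$ is a coideal. Let
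$$\pi:\cA\longrightarrow\cM=\cA/\fb\cA$$
be the quotient coalgebra. For $q=1$ it is the coordinate ring of the monoid of matrices that fix $L_0$ pointwise. By definition,
\begin{equation}\label{pi}
\pi(yu)=\varepsilon(y)\pi(u)\qquad(y\in\cA(E,0),\ u\in\cA).
\end{equation}
By Lemma \ref{rel}(1), $\pi$ restricts to a bijection $\cA(E,W)\to\cM$.

The space $\cM$ is graded by the $W$-parts of the row and column weights. Let $\cM_{a,b}$ be the component where these have sizes $a$ and $b$. It is zero if $a>b$. For $a\le b$, multiplication followed by $\pi$ gives
\begin{equation}\label{Mab}
\cM_{a,b}\cong\cA(W,W)_a\otimes\cA(0,W)_{b-a}.
\end{equation}
Moreover $\Delta\cM_{a,b}\subseteq\sum_c\cM_{a,c}\otimes\cM_{c,b}$.

Fix $d\ge0$, and let $\sM$ be the finite dimensional superalgebra dual to $\bigoplus_{a\le b\le d}\cM_{a,b}$. It has orthogonal idempotents $1_\nu$, for $\nu\in\N^W$ with $|\nu|\le d$. Put $f_a=\sum_{|\nu|=a}1_\nu$, so that $f_a\sM f_b=\cM_{a,b}^*$.

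\begin{lem}\label{free}
We have $f_a\sM f_b=0$ for $a>b$, and $f_a\sM f_a=\cS(W,a)$. For $a\le b$, the left $\cS(W,a)$-supermodule $f_a\sM f_b$ is free.
\end{lem}
\begin{proof}
Since $\cA(W,0)^+\subseteq\fb$, Lemma \ref{rel}(1) shows that
\begin{equation}\label{kill}
\text{every element of $\cA(W,E)$ of positive weight in column $0$ lies in $\fb\cA$.}
\end{equation}
Next we claim that
\begin{equation}\label{swap}
\pi(zy)=\varepsilon(y)\pi(z)\qquad(z\in\cA(W,W),\ y\in\cA(0,0)).
\end{equation}
Suppose first that $y$ has degree one, and move $y$ to the left through $z$, one generator at a time. By Lemma \ref{rel}(2), each error term lies in $\cA(W,W)\cA(W,0)^+\cA$, and this is contained in $\fb\cA$ by \eqref{kill}. So \eqref{swap} follows from \eqref{pi}. The general case follows by iteration, because $\fb\cA$ is a right ideal.

Now let $z\in\cA(W,W)_a$ and $y\in\cA(0,W)_{b-a}$. We compute the component in $\cM_{a,a}\otimes\cM_{a,b}$ of
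$$\Delta\pi(zy)=\sum\pm\,\pi(z_{(1)}y_{(1)})\otimes\pi(z_{(2)}y_{(2)}).$$
By \eqref{kill}, only terms with $z_{(1)}\in\cA(W,W)_a$ contribute. The column degree then forces $y_{(1)}\in\cA(0,0)$. By \eqref{swap}, the component equals $\sum\pi(z_{(1)})\otimes\pi(z_{(2)}y)$, where the sum is the coproduct of $z$ in $\cA(W,W)$.

For $a=b$, this identifies the coalgebras $\cM_{a,a}$ and $\cA(W,W)_a$. For $a\le b$, it shows that \eqref{Mab} is an isomorphism of $\cM_{a,b}$ with a cofree left comodule. The lemma is the dual statement.
\end{proof}

\begin{cor}\label{res}
Let $N$ be a finite dimensional left $\sM$-supermodule with $f_dN=0$. Suppose that each $f_aN$ is projective over $\cS(W,a)$. Then $N$ has a finite resolution by supermodules in $\add\bigoplus_{a<d}\sM f_a$.
\end{cor}
\begin{proof}
Let $b$ be maximal with $f_bN\neq0$, and consider the surjection
$$\bigoplus_{a\le b}\sM f_a\otimes_{\cS(W,a)}f_aN\longrightarrow N.$$
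Its source lies in the required class. By Lemma \ref{free}, its kernel satisfies the hypotheses of the corollary and is killed by every $f_a$ with $a\geq b$. The result follows by induction on $b$.
\end{proof}

\section{A vanishing theorem}

Keep the notation of \S3, and let $I=\{0\}\sqcup I'$ with $I'\subseteq W$. In type $\tt Q$ put $\kappa=0$. In type $\tt M$, let $\kappa$ be the number of letters of $I$ of the same kind as $0$, including $0$ itself, minus the number of letters of $I$ of the other kind. Let $1_{I'}\in\sM$ be the sum of the $1_\nu$ with $\nu$ supported in $I'$.

Put $R=\cA(I,0)$, and let $X\subseteq\cA(I,E)$ be the part of degree at most $d$ in the columns $W$. The map $(1\otimes\pi)\Delta$ makes $X$ a right $\cM$-comodule, and so a left $\sM$-supermodule. We have
\begin{equation}\label{nuX}
1_\nu X=\bigoplus_{k\ge0}\cA(I,k\ep_0+\nu).
\end{equation}
The action of $\sM$ preserves row weights. By coassociativity, it commutes with the right action of $\cS(I,r)$ on the part $X_r$ of degree $r$. By \eqref{pi}, it supercommutes with left multiplication by $R$. By Lemma \ref{rel}(1), $X$ is a free $\N^I$-graded left $R$-module with finitely many generators, all of degree at most $d$.

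\begin{thm}\label{van}
Let $P$ be a bounded complex of finite dimensional projective left $\sM$-supermodules such that $1_{I'}P$ is exact. Then $\Hom_\sM(P,X_r)$ is exact for all $r>d-\kappa$.
\end{thm}
\begin{proof}
Put $K=\Hom_\sM(P,X)$. Each of its terms is a graded summand of a finite sum of copies of $X$. So $K$ is a bounded complex of finitely generated free $\N^I$-graded $R$-modules, generated in degrees at most $d$. Write $K_\la$ for its part of weight $\la$.

{\it Step 1: $K_\la$ is exact if $\la_0>d$.}
Let $\F_\varepsilon$ be the right $R$-module given by the counit. By \eqref{pi}, the map $\pi$ identifies $\F_\varepsilon\otimes_RX$ with $\pi(\cA(I,W)_{\le d})=(1_{I'}\sM)^*$, as a left $\sM$-supermodule. Hence
$$\F_\varepsilon\otimes_RK\cong\Hom_\sM\big(P,(1_{I'}\sM)^*\big)\cong(1_{I'}P)^*$$
is exact.

Consider the quotient maps $R\to\cA(0,0)\to\F[x]$, and put $\bar K=\F[x]\otimes_RK$. The terms of $\bar K$ are free over $\F[x]$, with generators whose weights have $0$-coordinate at most $d$. So, for each $t\ge d$, the part of $\bar K$ with $0$-coordinate $t$ maps isomorphically onto $\bar K/(x-1)\bar K=\F_\varepsilon\otimes_RK$. It is therefore exact.

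Now filter $R=\cA(I',0)\cA(0,0)$ by the degree in the rows $I'$. As right $R$-modules, the layers are direct sums of copies of $\cA(0,0)$. In type $\tt Q$, refine the filtration by means of the right ideal $\xi\cA(0,0)\cong\F[x]$. We obtain a filtration of $K$ that is finite in each weight. Its layers are direct sums of copies of $\bar K$, with the $0$-coordinate raised by $0$ or $1$. This proves Step 1.

{\it Step 2: $K_\la$ is exact for all but finitely many $\la$.}
The degree $r$ part of $K$ is a complex of right $\cS(I,r)$-supermodules, and $K_\la=K1_\la$. By \eqref{perm}, the idempotents $1_\la$ and $1_{w\la}$ are equivalent whenever $w$ is a permutation of $I$ preserving kinds. So, by Step 1, $K_\la$ is exact if $\la_j>d$ for some letter $j$ of the same kind as $0$. If $j$ is of the other kind, then $\cA(j,0)=\F[\xi]/(\xi^2)$, and $K_\la=0$ whenever $\la_j>d+1$.

{\it Step 3: the bound.}
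Order $\mathbb Z^I$ componentwise. Call $\la$ {\it extremal} for a $\mathbb Z^I$-graded complex $Y$ if $Y_\la$ is not exact, but $Y_\sigma$ is exact for all $\sigma>\la$. By Step 2, it suffices to prove that $|\la|\le d-\kappa$ for every extremal weight $\la$ of $K$.

For $J\subseteq I$ put $K^J=\cA(J,0)\otimes_RK$. Let $j\in J$ and $Y=K^J$. By Lemma \ref{rel}(1), $Y$ is a complex of free left $\cA(j,0)$-modules, and $Y''=K^{J\setminus\{j\}}$. Both $x$ and $\xi$ have weight $\ep_j$. We make two observations.

(a) Suppose that $x$ is present and that $\la$ is extremal for $Y$. For $\sigma\ge\la+\ep_j$ the complex $Y_\sigma$ is exact. So, by \eqref{ex}, $Y'_\sigma$ is exact if and only if $Y_{\sigma-\ep_j}$ is. Hence $\la+\ep_j$ is extremal for $Y'$.

(b) Suppose that $\xi$ is present and that $\la$ is extremal for $Y'$. Let $\sigma>\la-\ep_j$. Then $Y'_{\sigma+t\ep_j}$ is exact for all $t\ge1$. So, by \eqref{exi}, $Y''_{\sigma+(t-1)\ep_j}$ is exact if $Y''_{\sigma+t\ep_j}$ is. The weights of $Y''$ have $j$-coordinate at most $d$, so descending induction on $t$ shows that $Y''_\sigma$ is exact. In particular $Y''_\la$ is exact, and \eqref{exi} gives $H(Y''_{\la-\ep_j})\cong H(Y'_\la)\neq0$. Hence $\la-\ep_j$ is extremal for $Y''$.

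Start with an extremal weight $\la$ of $K=K^I$, and remove the letters of $I$ one at a time. By \eqref{rk1}, removing a letter leaves the extremal weight unchanged in type $\tt Q$. In type $\tt M$, it raises the size of the weight by one if the letter has the same kind as $0$, and lowers it by one otherwise. So $K^\emptyset$ has an extremal weight of size $|\la|+\kappa$. But $K^\emptyset=K/R^+K$ lives in degrees at most $d$. Therefore $|\la|+\kappa\le d$.
\end{proof}

\begin{rem}
For $q=1$, one may think of $K$ as a complex of vector bundles on an affine superspace. Steps 1 and 2 say that it is exact away from the origin. Step 3 replaces the computation of local cohomology at the origin.
\end{rem}

\section{Finite resolutions and the Gorenstein property}

\begin{thm}\label{fpd}
Let $I\subseteq E$, and let $\mu\in\N^E$ with $|\mu|=r$. Then the left $\cS(I,r)$-supermodule $\Gamma_I^\mu=1_I\cS(E,r)1_\mu$ and the right $\cS(I,r)$-supermodule $1_\mu\cS(E,r)1_I$ have finite projective dimension.
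\end{thm}
\begin{proof}
We prove the first assertion by induction on $|I|$. The cases $I=\emptyset$ and $\mu=0$ are trivial.

We first choose a letter $0\in I$. In type $\tt M$, if the two kinds occur in $I$ in unequal numbers, take $0$ of the more frequent kind; then $\kappa\ge1$. In all other cases $I$ contains letters of every kind, and $\kappa=0$ for every choice of $0$. By \eqref{perm} we may then assume that $\mu_0\ge1$ for some $0\in I$. Put $W=E\setminus\{0\}$ and $I'=I\setminus\{0\}$. It now suffices to prove the following.
\begin{quote}
$(*)$\quad If $\nu\in\N^W$, $k\geq0$ and $k+\kappa>0$, then $\Gamma_I^{k\ep_0+\nu}$ has finite projective dimension.
\end{quote}
We prove $(*)$ by induction on $d=|\nu|$. For $d=0$ the supermodule is projective, so let $d>0$.

By the induction on $|I|$, the supermodule $\Gamma^\nu_{I'}=1_{I'}\cS(W,d)1_\nu$ has a finite resolution $Q_\bullet$ by finite dimensional projective $\cS(I',d)$-supermodules. Put $\tilde Q_s=\cS(W,d)1_{I'}\otimes_{\cS(I',d)}Q_s$. By adjunction we obtain a bounded complex of projective $\cS(W,d)$-supermodules
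$$F:\qquad\cdots\longrightarrow\tilde Q_1\longrightarrow\tilde Q_0\longrightarrow\cS(W,d)1_\nu,$$
and $1_{I'}F$ is exact.

Regard $F$ as a complex of $\sM$-supermodules through the quotient map $\sM\to f_d\sM f_d$. Put $\tilde F=\sM f_d\otimes_{\cS(W,d)}F$. The natural surjection $\tilde F\to F$ has kernel $N=\bigoplus_{a<d}f_a\tilde F$. By Lemma \ref{free}, the terms of $N$ satisfy the hypotheses of Corollary \ref{res}. So there is a quasi-isomorphism $P'\to N$, where $P'$ is a bounded complex with terms in $\add\bigoplus_{a<d}\sM f_a$.

Let $P$ be the cone of $P'\to\tilde F$. It is quasi-isomorphic to $F$, so $1_{I'}P$ is exact. Put $r=k+d$, so that $r>d-\kappa$. By Theorem \ref{van}, the complex
$$\Hom_\sM(P,X_r)^*$$
is a bounded exact complex of left $\cS(I,r)$-supermodules.

By \eqref{nuX}, a summand $\sM1_{\nu'}$ of $P$ contributes $\Gamma_I^{(r-|\nu'|)\ep_0+\nu'}$ to this complex. There are three sorts of contribution.
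\begin{itemize}
\item The last term of $\tilde F$ contributes one copy of $\Gamma_I^{k\ep_0+\nu}$.
\item The other terms of $\tilde F$ lie in $\add\sM1_{I'}$, so they contribute projective supermodules.
\item The terms of $P'$ involve only weights $\nu'$ with $|\nu'|<d$, for which $r-|\nu'|>k$. Their contributions have finite projective dimension by the induction on $d$.
\end{itemize}
If all terms but one of a bounded exact complex have finite projective dimension, then so does the remaining term. This proves $(*)$.

Apart from the bialgebra structure of $\cA$, we have used only \eqref{perm}, parts (1) and (2) of Lemma \ref{rel}, and \eqref{rk1}. These statements are unchanged when rows and columns are interchanged. So the same argument, applied to the co-opposite bialgebra, proves the second assertion.
\end{proof}

\begin{cor}\label{rec}
\begin{enumerate}
\item The tensor product of two supermodules of finite projective dimension has finite projective dimension. Tensor space $V_I^{\otimes r}$ has finite projective dimension.
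\item The truncation functor $D^b(\cS(E,r)\text{\rm-mod})\to D^b(\cS(I,r)\text{\rm-mod})$ has a left adjoint and a right adjoint, and both are fully faithful.
\end{enumerate}
\end{cor}
\begin{proof}
By \eqref{perm}, \eqref{tens} and the theorem, a tensor product of projective supermodules has finite projective dimension. Tensoring two finite resolutions gives the first statement of (1). The second is the case $\mu=(1,\dots,1)$ of the theorem.

On unbounded derived categories, the fully faithful adjoints in (2) are
$$\cS(E,r)1_I\otimes^{\mathbf L}_{\cS(I,r)}-\qquad\text{and}\qquad\mathbf R\!\Hom_{\cS(I,r)}(1_I\cS(E,r),-).$$
By the theorem, they preserve boundedness.
\end{proof}

Part (1) holds equally for right supermodules. We can now prove the first main result.

\begin{thm}\label{gor}
For all $m,n,r$ and all $q\in\F^\times$, the algebras $\cQ_q(n,r)$ and $\cS_q(m|n,r)$ are Iwanaga--Gorenstein.
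\end{thm}
\begin{proof}
We must show that $\cS(I,r)^*=\cA(I,I)_r$ has finite projective dimension on each side.

As a left supermodule, it is the direct sum of the $\cA(\la,I)$. By Lemma \ref{rel},
$$\cA(\la,I)\cong\bigotimes_{i\in I}\Sym_i(I)_{\la_i}.$$
The supermodules $\sG^b$ have finite projective dimension by Theorem \ref{fpd}. So Proposition \ref{kos}, Corollary \ref{rec}(1) and induction on $k$ show that each $\Sym_i(I)_k$ has finite projective dimension. By Corollary \ref{rec}(1) again, so does $\cA(\la,I)$.

As a right supermodule, $\cA(I,I)_r$ is a direct sum of tensor products of supermodules $\cA(I,j)_k$. Choose $i$ so that $i'$ has the same kind as $j$, and dualise the sequence in Proposition \ref{kos}. Its terms become
$$(\Sym_a)^*\otimes(\sG^b)^*\cong 1_{a\ep_i}\cS(E,a)1_I\otimes\cA(I,j)_b.$$
The first factor has finite projective dimension by Theorem \ref{fpd}, so the same induction applies.
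\end{proof}

The base change property turns this into an integral statement. Let $Z=\mathbb Z[\frac12,\boldsymbol q^{\pm1}]$, and let $\cQ$ be the queer $q$-Schur superalgebra of rank $n$ and degree $r$ over $Z$. By \cite[Theorem 5.3 and Corollary 5.4]{DW}, $\cQ$ is free of finite rank over $Z$. Its base changes to fields are the algebras $\cQ_q(n,r)$.

\begin{cor}
The module $\Hom_Z(\cQ,Z)$ has finite projective dimension over $\cQ$ on each side. In particular, the self-injective dimension of $\cQ_q(n,r)$ is bounded independently of $\F$ and $q$.
\end{cor}
\begin{proof}
Let $\Omega^s$ be the syzygies of $\Hom_Z(\cQ,Z)$ in a resolution by finitely generated projective $\cQ$-modules. They are projective over $Z$, so they commute with base change.

Let $\mathfrak p$ be a prime of $Z$. By Theorem \ref{gor}, the fibre at $\mathfrak p$ of some $\Omega^s$ is projective. Lifting idempotents and applying Nakayama's lemma, we see that the completion of $\Omega^s$ at $\mathfrak p$ is projective. So the finitely generated $Z$-module $\Ext^1_\cQ(\Omega^s,\Omega^{s+1})$ vanishes at $\mathfrak p$, and hence on a neighbourhood of $\mathfrak p$. On that neighbourhood, $\Omega^s$ and all later syzygies are projective. The result follows because $\operatorname{Spec}Z$ is quasi-compact.
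\end{proof}

For $q=1$ and large rank, the dimension can be computed exactly.

\begin{prop}\label{dim}
Let $\F$ have characteristic $p>2$, and let $m,n\ge r$. Then $\cS_1(m|n,r)$ and $\cQ_1(n,r)$ have self-injective dimension $r-s_p(r)$.
\end{prop}
\begin{proof}
For a composition $\la$ of $r$, let $C^\la$ be the complex of Young permutation modules induced from the Coxeter complex of $\fS_\la$. It begins with $\F\fS_r$ in degree $0$ and ends with the permutation module on $\fS_r/\fS_\la$.

The complex $\Hom_{\fS_r}(C^\la,V^{\otimes r})$ is a tensor product of homogeneous parts of the cobar complex of the divided power coalgebra. By Koszulity (Proposition \ref{kos} and \cite{Pr}), it resolves $\Lambda^\la V$, the tensor product of the sign coinvariants of the $V^{\otimes\la_i}$. In the same way, $C^\la\otimes\operatorname{sgn}$ gives a resolution of $S^\la V$, the tensor product of the coinvariants.

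The functor $\Hom_{\cH_r}(-,V^{\otimes r})$ is a duality from $\add V^{\otimes r}$ to the finite dimensional projective supermodules. So, when the terms of a complex lie in $\add V^{\otimes r}$, the projective dimension of the module it resolves is the top degree of its minimal model.

Let $h(\la)$ be that degree for $C^\la$. Take first $V$ purely even of dimension $r$. Then $\bigoplus_\la\Lambda^\la V$ is a full tilting module for $S(r,r)$ \cite{Do2}. For a quasi-hereditary algebra with a duality fixing the simple modules, the global dimension is twice the projective dimension of a full tilting module \cite{MO}. So Totaro's theorem gives $\max_\la h(\la)=r-s_p(r)$.

For $\cS_1(m|n,r)$, an injective cogenerator is the sum of the $\Lambda^\alpha V\otimes S^\beta V$ with $|\alpha|+|\beta|=r$. Such a module has projective dimension at most
$$h(\alpha)+h(\beta)\le r-s_p(|\alpha|)-s_p(|\beta|)\le r-s_p(r).$$
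The bound is attained for a suitable $\alpha$ with $\beta$ empty.

For $\cQ_1(n,r)$, an injective cogenerator is the sum of the $S^\la V$. These are resolved by means of $\cH_r\otimes_{\F\fS_r}(C^\la\otimes\operatorname{sgn})$. The minimal model of this complex has top degree at most $h(\la)$. Equality holds because $\F\fS_r$ is a bimodule summand of $\cH_r$.
\end{proof}

\section{Finite generation of cohomology}

In this section $q=1$. We treat superalgebras as ordinary algebras when forming Hochschild cohomology. A finite dimensional algebra $A$ {\it satisfies} (Fg) if $\HH^*(A,Y)$ is a noetherian $\HH^*(A)$-module for every finite dimensional bimodule $Y$; cf.\ \cite{EHSST}. In that case $\HH^*(A)$ is a finitely generated algebra, and $\Ext^*_A(N,N')$ is a finitely generated module over it for all finite dimensional $N,N'$.

We first prove a transfer lemma. It adapts the arguments of Linckelmann \cite{Li} and Bergh \cite{Be} for separable equivalences to a bimodule that is projective on one side only.

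\begin{lem}\label{transfer}
Let $A,A'$ be finite dimensional algebras, and let $U$ be a finite dimensional $A$-$A'$-bimodule. Suppose that $U$ is projective over $A$ and has finite projective dimension over $A'$. Suppose also that $A'\to\End_A(U)$ is a split injection of $A'$-bimodules. If $A$ satisfies {\rm(Fg)}, then so does $A'$.
\end{lem}
\begin{proof}
Let $\Phi=U\otimes^{\mathbf L}_{A'}-$. For $Y$ in the bounded derived category of finite dimensional $A'$-bimodules, put
$$\mathcal E(Y)=\Ext^*_{A\otimes A'^{\rm op}}(U,\Phi Y).$$
By adjunction, $\mathcal E(Y)=\HH^*(A,\mathbf R\!\Hom_{A'^{\rm op}}(U,\Phi Y))$. The hypothesis on $U$ over $A'$ ensures that the coefficient complex has finite dimensional total cohomology. So $\mathcal E(Y)$ is noetherian over $\HH^*(A)$, and hence over the ring $\mathcal E(A')$, through which $\HH^*(A)$ acts.

Since $U$ is projective over $A$, we also have $\mathcal E(Y)=\HH^*(A',\End_A(U)\otimes^{\mathbf L}_{A'}Y)$. The splitting therefore gives a map $\rho:\mathcal E(Y)\to\HH^*(A',Y)$ which is natural in $Y$ and left inverse to $\Phi$. By naturality,
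$$\rho(\Phi(y)z)=y\,\rho(z)\qquad(y\in\HH^*(A',Y),\ z\in\mathcal E(A')).$$
Hence $\rho(\Phi(N)\,\mathcal E(A'))=N$ for every submodule $N$ of $\HH^*(A',Y)$. So these submodules satisfy the ascending chain condition.
\end{proof}

For a superspace $U$, write $\Gamma^rU=(U^{\otimes r})^{\fS_r}$. Let $C=\F[c]/(c^2-1)$ with $c$ odd, and let $\Mat$ be the algebra of $n\times n$ matrices. Then
$$\cQ_1(n,r)\cong\Gamma^r(\Mat\otimes\,C),\qquad\cS_1(m|n,r)=\Gamma^r(\End\F^{m|n}).$$
Filter $\cQ_1(n,r)$ by the degree in $c$. The associated graded algebra is
$$B=\Gamma^r(\Mat\otimes\,\Lambda),\qquad\Lambda=\F[\eta]/(\eta^2),$$
where $\eta$ is odd of degree one. We call this grading the {\it internal} grading. Its degree zero part is the Schur algebra $S=S(n,r)$.

\begin{prop}\label{grfg}
Let $n\ge r$. There are homogeneous classes $\zeta_1,\dots,\zeta_r\in\HH^*(B)$, with $\zeta_j$ of cohomological degree $2j$ and internal degree $-2j$, having the following property. For every finite dimensional bimodule $Y$, the module $\HH^*(B,Y)$ is finitely generated over $\F[\zeta_1,\dots,\zeta_r]$.
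\end{prop}
\begin{proof}
Let $D=\F[z]$, with $z$ even. Let $D^\vee$ have basis $y_0,y_1,\dots$, with $y_jz=y_{j-1}$ and $y_{-1}=0$. Give $y_j$ cohomological degree $-j$ and internal degree $j$. Put
$$P=\Gamma^r(\Mat\otimes\,\Lambda\otimes D^\vee),\qquad B^!=\Gamma^r(\Mat\otimes\,D).$$
Then $P$ is a $B$-$B^!$-bimodule.

Define an odd operator $\delta$ on $\Mat\otimes\,\Lambda\otimes D^\vee$ by
$$\delta(a\otimes1\otimes y_j)=a\otimes\eta\otimes y_{j-1},\qquad\delta(a\otimes\eta\otimes y_j)=0,$$
and extend it to $P$ by the Leibniz rule. It has square zero, supercommutes with $B$ and commutes with $B^!$. After composing $\delta$ with the parity involution, $P$ becomes a differential graded bimodule. Here $B$ and $B^!$ have zero differential, and $z$ has cohomological degree one.

The complex $\Mat\otimes\,\Lambda\otimes D^\vee$ is the direct sum of $\Mat\otimes1\otimes y_0$ and of two dimensional complexes $\F u\to\F\,\delta u$ with $u$ even. For $k>0$, the functor $\Gamma^k$ takes each of the latter to an exact complex: it has a basis consisting of $u^{\otimes k}$ and its image. So $P$ is a resolution of the $B$-module $S$.

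As a $B$-module, $P$ is a direct sum of modules $\bigotimes_s\Gamma^{\mu_s}(\F^n\otimes\Lambda)$ with $|\mu|=r$. Since $n\ge r$, each of these is of the form $B1_\la$. So $P$ is a projective resolution, and its term in degree $-s$ is generated in internal degree $s$. Therefore $\Hom_B(P,S)$ has zero differential, and
$$\Ext^*_B(S,S)=\Hom_S\big(\Gamma^r(\Mat\otimes\,D^\vee),S\big)\cong B^!.$$
The last isomorphism is induced by the right action of $B^!$; it is the Yoneda isomorphism for $S(n,r)$, valid since $n\geq r$. Thus the action of $B^!$ on $P$ gives a quasi-isomorphism onto the endomorphism complex of $P$.

The algebra $S$ has finite global dimension, and every simple $B$-module is an $S$-module. So $P$ generates $D^b(B\text{-mod})$ as a thick subcategory. Consequently $\mathbf R\!\Hom_B(P,-)$ is a fully faithful functor from $D^b(B\text{-mod})$ to the derived category of $B^!$. It sends $B^*$ to $P^*$. Dualising, we find that $B\to\mathbf R\!\End_{(B^!)^{\rm op}}(P)$ is a quasi-isomorphism. As in \cite{Ke}, adjunction now shows that the map
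$$\HH^*(B)\longrightarrow\Ext^*_{B\otimes(B^!)^{\rm op}}(P,P),\qquad\zeta\longmapsto\zeta\otimes1_P,$$
is bijective.

The subalgebra $\Gamma^r(\F[z^2])=\F[z_1^2,\dots,z_r^2]^{\fS_r}$ is central in $B^!$, and $B^!$ is a finite module over it. Its elements act on $P$ by bimodule chain maps. So there is a class $\zeta_j\in\HH^{2j}(B)$ which acts on $S$ as the $j$th elementary symmetric polynomial in $z_1^2,\dots,z_r^2$. Since $\Ext^{2j}_B(S,S)$ lies in internal degree $-2j$, we may replace $\zeta_j$ by its component of that degree.

Then $\Ext^*_B(S,S)$ is finitely generated over $\F[\zeta_1,\dots,\zeta_r]$. Because $S$ generates $D^b(B\text{-mod})$, the same is true of $\Ext^*_B(N,N')=\HH^*(B,\Hom(N,N'))$ for all finite dimensional modules $N,N'$. Every simple bimodule has the form $\Hom(N,N')$, so the proposition follows by induction on the length of $Y$.
\end{proof}

\begin{thm}\label{fg}
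For all $m,n,r$, the algebras $\cQ_1(n,r)$ and $\cS_1(m|n,r)$ satisfy {\rm(Fg)}.
\end{thm}
\begin{proof}
In characteristic zero the algebras are semisimple. So let $\F$ have characteristic $p>2$.

{\it Type $\tt Q$ with $n\ge r$.}
Put $A=\cQ_1(n,r)$. Give a bimodule $Y\neq A$ the one step filtration, and give $A$ its filtration by the degree in $c$. Filtering Hochschild cochains, we obtain spectral sequences
$$E_1(Y)=\HH^*(B,\gr Y)\Longrightarrow\HH^*(A,Y).$$
The sequence $E(A)$ is multiplicative, and $E(Y)$ is a module over it. The filtrations are finite in each cohomological degree.

The differential $d_t$ raises the cohomological degree by one and lowers the internal degree by $t$. So it changes the sum of the two degrees by $1-t$. This sum is zero for each $\zeta_j$, so by Proposition \ref{grfg} it is bounded on $\HH^*(B)$. Hence $d_t=0$ on $E_t(A)$ for all large $t$.

Each page of $E(A)$ is graded commutative, so $d_t(\zeta^p)=0$ for every class $\zeta$ of even cohomological degree. Therefore, for some $h$, all the $\zeta_j^{p^h}$ are permanent cycles. The module $E_1(Y)$ is finitely generated over the polynomial ring in these powers, and hence so is its subquotient $E_\infty(Y)$. It follows that $\HH^*(A,Y)$ is finitely generated over the subalgebra of $\HH^*(A)$ generated by lifts of the $\zeta_j^{p^h}$. Thus $A$ satisfies (Fg).

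{\it Type $\tt Q$ with $n$ arbitrary.}
Choose $I\subseteq E$ with $|I|=n$ and $|E|\ge r$. Put $A=\cS(E,r)$, $A'=\cS(I,r)$ and $U=A1_I$. Then $U$ is projective over $A$, and $\End_A(U)=A'$. By Theorem \ref{fpd}, $U$ has finite projective dimension over $A'$. So Lemma \ref{transfer} applies.

{\it Type $\tt M$.}
Let $V_I=\F^{m|n}$, and put
$$A'=\Gamma^r(\End V_I)\subseteq A=\Gamma^r(\End V_I\otimes C).$$
Since $\End V_I\otimes C$ is isomorphic to the algebra of $(m+n)\times(m+n)$ matrices over $C$, we have $A\cong\cQ_1(m+n,r)$. The decomposition of $A$ by the degree in $c$ is a decomposition of $A'$-bimodules, and its part of degree zero is $A'$.

As a right $\End V_I$-module, $\End V_I\otimes C$ is isomorphic to $\Hom(V_I,V_E)$. Here $E$ is obtained from $I$ by adjoining a letter of the opposite parity for each letter of $I$. So $A\cong\cS(E,r)1_I$ as a right $A'$-module, and this has finite projective dimension by Theorem \ref{fpd}. Lemma \ref{transfer} with $U=A$ completes the proof.
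\end{proof}

\begin{cor}
Let $A$ be $\cQ_1(n,r)$ or $\cS_1(m|n,r)$, and let $N,N'$ be finite dimensional $A$-modules.
\begin{enumerate}
\item The series $\sum_s\dim\Ext^s_A(N,N')\,t^s$ is a rational function whose poles are roots of unity.
\item The minimal projective resolution of $N$ has polynomial growth. Its complexity equals the dimension of the support variety of $N$.
\item The module $N$ has finite projective dimension if and only if $\Ext^s_A(N,N)=0$ for all large $s$.
\end{enumerate}
\end{cor}
\begin{proof}
Part (1) is the Hilbert--Serre theorem. Part (2) follows by taking $N'=A/\operatorname{rad}A$; see \cite{EHSST}. For (3), note that $\Ext^*_A(N,A/\operatorname{rad}A)$ is finitely generated over the image of $\HH^*(A)$ in $\Ext^*_A(N,N)$.
\end{proof}

\begin{rem}
Theorems \ref{fpd} and \ref{gor} hold for every $q\neq0$, but we have proved (Fg) only for $q=1$. For other values of $q$, Theorem \ref{fpd} and Lemma \ref{transfer} reduce the question to the case in which the ranks are at least $r$.
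\end{rem}

\end{document}
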